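\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Cyl}{Cyl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Phase Transitions in Gravitational Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimension $d\ge3$, the gravitational field of a Poisson process of stars divides space into cells of unit volume. Chatterjee, Peled, Peres and Romik proved that a cell has volume $\exp(-R^\gamma)$ at distance more than $R$ from its star with probability $\exp(-R^{f_d(\gamma)+o(1)})$, for an explicit piecewise linear function $f_d$. We give a short proof of their theorem. The upper bound comes from one exponential moment estimate, which is the same in all dimensions. The lower bound comes from a deterministic fact: a harmonic field in a long tube can be imitated by unit masses strung along parallel wires. This fact both cancels the field of the surrounding stars and produces the ``wormhole'', so that neither Chebyshev-type cubatures nor a small ball estimate are needed.
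\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The main results}

Let $\CZ$ be a Poisson process of unit intensity in $\R^d$, $d\ge3$. Its points are called \df{stars}, and they generate the \df{gravitational force}
\[
F(x)=\sum_{z\in\CZ,\ |z-x|\uparrow}\frac{z-x}{|z-x|^d},
\]
where nearer stars are summed first. The \df{cell} $B(z)$ of a star $z$ consists of $z$ and of the points whose trajectory under $\dot x=F(x)$ ends at $z$. Allocation by a gradient flow was proposed by Sodin and Tsirelson \cite{ST06}, and was analyzed for the zeros of the Gaussian entire function by Nazarov, Sodin and Volberg \cite{NSV07}. For the Poisson process, Chatterjee, Peled, Peres and Romik \cite{CPPR07} showed that the cells have volume $1$ and fill space, and bounded their diameters.

In a second paper \cite{CPPR09}, the same authors determined how much of a cell can lie far from its star. Let $z_0$ be the star whose cell contains the origin, and let
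\[
Z_R:=\vol\big(B(z_0)\setminus B(z_0,R)\big)
\]
be the volume of the \df{$R$-tentacles} of this cell. Here $B(x,R)$ is the open ball of radius $R$ about $x$. The following is their main theorem \cite[Theorem 1.2]{CPPR09}.

\begin{theorem}\label{main}
For $\gamma\ge0$ let
\begin{align*}
f_3(\gamma)&=\max(3-2\gamma,\,1),\\
f_4(\gamma)&=\begin{cases}2-\frac\gamma2&0\le\gamma\le\frac43,\\ \max(4-2\gamma,\,1)&\gamma\ge\frac43,\end{cases}\\
f_d(\gamma)&=\max\Big(1+\frac{2-\gamma}{d-2},\,1\Big)\qquad(d\ge5).
\end{align*}
For every $d\ge3$ and $\gamma>0$, as $R\to\infty$,
\begin{align}
\P\big(Z_R>\exp(-R^\gamma)\big)&=\exp\big(-R^{f_d(\gamma)+o(1)}\big),\label{main1}\\
\P\big(Z_R>R^{-11}\big)&=\exp\big(-R^{f_d(0)+o(1)}\big).\label{main2}
\end{align}
\end{theorem}

In \cite{CPPR09}, statement \eqref{main2} has an unspecified constant in place of $11$. We shall work with the single formula
\begin{equation}\label{fd}
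f_d(\gamma)=\max\Big\{1,\ \min\Big(d-2\gamma,\ 1+\frac{2-\gamma}{d-2}\Big)\Big\}.
\end{equation}
The two terms in the minimum are the costs of two scenarios discovered in \cite{CPPR09}. In the first, an \df{attracting galaxy}, a distant region has a small excess density of stars. In the second, a \df{wormhole}, stars crowd around a very thin tube and pull mass along it. The corners of $f_d$ are the phase transitions.

The purpose of this paper is to prove Theorem~\ref{main} more simply. The upper bound in \cite{CPPR09} uses a family of uniform large and moderate deviation estimates, a multi-scale decomposition of events, and a separate argument for $d=3,4$. The lower bound uses a local limit theorem for random moments and a construction of equal-weight cubatures on cylinders, both from the companion paper \cite{P09}, and a small ball estimate for the force that is built on the first of these. We use none of these ingredients.

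Apart from textbook facts, our only input is Theorem~\ref{background}, which collects the basic results of \cite{CPPR07}. It includes the diameter bound. As in \cite{CPPR09}, that bound supplies the upper estimate in the range where $f_d(\gamma)=1$, and we do not reprove it.

\subsection{Sketch of the proofs}

We add a star at the origin and study its cell, which has the law of $B(z_0)-z_0$. The flow expands volume at a constant exponential rate. Tentacles of volume $\exp(-R^\gamma)$ therefore correspond to trajectories that cover distance $R$ in time about $R^\gamma$. Along such a trajectory the potential changes by at least a constant times $H=R^{2-\gamma}$. This reduction is taken from \cite{NSV07,CPPR09}.

\subsubsection*{Lower bounds}

As in \cite{CPPR09}, we create a tube in which the force has a longitudinal component of order $R^{1-\gamma}$ and points away from the axis. Such a tube traps the backward flow. We sharpen one end of the tube to a point at the added star, so that the trapped mass belongs to a known cell.

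The real difficulty is that $R^{1-\gamma}$ may be far smaller than the typical force of the surrounding stars. In \cite{CPPR09} this noise is forced to be small. Here we leave it as it is and cancel it. We expose the stars outside a tube; their potential inside is a harmonic function. Proposition~\ref{wires}, rescaled, says that a harmonic function of size $M$ in a tube of length $R$ can be imitated near the axis by about $RM^{1/(d-2)}$ stars. Putting each of these stars in place costs a power of $R$. For $d\ge4$ the noise has logarithmic size, so cancelling it costs $\exp(-R^{1+o(1)})$. Imitating in addition a linear function of size $H$ costs $\exp(-R^{1+o(1)}H^{1/(d-2)})$, and this is the wormhole. The galaxy is produced by tilting the intensity. For $d=3$ we need only $\gamma<1$, and then the noise is harmless.

Cancelling a field by sources obtained from Green's formula is a classical device, familiar from active cloaking \cite{M06,GMO10}. Modifying a configuration in a layer in order to control its field is also the idea of screening for Coulomb gases \cite{S24}. The relation between equal point charges and equal-weight quadrature appears in \cite{KM93}. We avoid equal-weight quadrature by putting the stars on wires: a wire may carry any large real density, so weights cost nothing.

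\subsubsection*{Upper bounds}

We sample the potential at $n=R^{f_d(\gamma)-\eps}$ points on an early part of the trajectory and at $n$ points on a late part, and subtract the two sums. The result is at least $cnH$. The points are taken from distinct thin shells and away from the stars; independence of the shells is used here as it is on the finest scale in \cite{CPPR09}. For fixed points, the difference of the sums is a single compensated Poisson integral. The $L^\infty$ norm of its integrand gives the wormhole exponent, and the $L^2$ norm gives the galaxy exponent. There are only $\exp(O(n\log R))$ essentially different choices of the points, which is few enough.

\section{Notation and background}

The letters $C,c$ and the implicit constants denote positive numbers that may depend on $d$ and on the fixed parameters $\gamma,\eps$. We always take $R$ large in terms of these. Let $\kappa_d$ be the volume of the unit ball, and put
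\[
\omega:=d\kappa_d,\qquad \beta:=\frac{\omega}{d-1},\qquad G(x):=\frac{|x|^{2-d}}{d-2}.
\]
A star at $z$ exerts the force $\nabla G(x-z)$ at $x$, and $\Delta G=-\omega\delta_0$. We write points as $x=(s,y)\in\R\times\R^{d-1}$ and split vectors in the same way, as $F=(F_\parallel,F_\perp)$. Let $e_1=(1,0)$ and
\[
\Cyl(L,W):=\{(s,y):|s|\le L,\ |y|\le W\}.
\]

We quote Propositions 1 and 5 and Theorem 2 of \cite{CPPR07}, numbered as in the arXiv version.

\begin{theorem}\label{background}
Let $d\ge3$.
\begin{enumerate}
\item[(a)] Almost surely the series for $F(x)$ converges for all $x\notin\CZ$, and
\[
F(x)=\kappa_dx+\lim_{j\to\infty}\sum_{z\in\CZ\cap B(0,j)}\nabla G(x-z).
\]
\item[(b)] Almost surely the cells have volume $1$ and cover almost all of $\R^d$.
\item[(c)] The diameter $X$ of $B(z_0)$ satisfies $\P(X\ge R)\le\exp(-R^{1-o(1)})$.
\end{enumerate}
\end{theorem}

\paragraph{Poisson integrals.}
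For a Poisson process $\CZ$ of intensity $\mu$, write
\[
I_\mu(\phi):=\lim_{j\to\infty}\int_{B(0,j)}\phi\,(d\CZ-d\mu),
\]
and drop the subscript when $\mu$ is Lebesgue measure. The Laplace functional of the process (see \cite{LP17}), the inequality $e^a-1-a\le a^2$ for $|a|\le1$, and Fatou's lemma give
\begin{equation}\label{laplace}
\E e^{I_\mu(\phi)}\le\exp\int\phi^2\,d\mu\qquad\text{if }\phi\in L^2(\mu)\text{ and }|\phi|\le1.
\end{equation}

\paragraph{The potential.}
In every dimension $d\ge3$ we set
\[
U(x):=I\big(G(x-\cdot)-G\big).
\]
To see that this makes sense for all $x\notin\CZ$ at once, fix $K$. The contribution of $\{2K\le|z|<j\}$ is harmonic in $x\in B(0,K)$. As $j$ varies it is a martingale with values in $L^2(B(0,K))$. It is bounded in mean square, because the integrand is $O_K(|z|^{1-d})$. It therefore converges almost surely in $L^2(B(0,K))$, and so, by harmonicity, locally uniformly with all derivatives. By Newton's theorem $\int_{B(0,j)}\nabla G(x-z)\,dz=-\kappa_dx$ for $|x|<j$. Hence Theorem~\ref{background}(a) gives
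\begin{equation}\label{potential}
\nabla U=F\quad\text{and}\quad\Delta U=\omega\qquad\text{on }\R^d\setminus\CZ.
\end{equation}
With this sign convention, the potential increases along the flow.

\paragraph{A star at the origin.}
Add a star at $0$ to $\CZ$. The force becomes $F+\nabla G$. Let $\varphi_t$ be its flow, let $B_0$ be the cell of the added star, and let $Z_R^0:=\vol(B_0\setminus B(0,R))$. The Mecke formula \cite{LP17} and Theorem~\ref{background}(b) show that $\vol(B_0)=1$ almost surely, and that
\begin{align}
\P(Z_R>a)&=\E\sum_{z\in\CZ}1\big\{0\in B(z),\ \vol(B(z)\setminus B(z,R))>a\big\}\notag\\
&=\int\P(-z\in B_0,\ Z_R^0>a)\,dz=\P(Z_R^0>a).\label{palm}
\end{align}
This is the correspondence between allocations and Palm measures of \cite{HP05}. From now on we study $Z_R^0$. The word ``star'' will refer to points of $\CZ$ only.

Finally, $F+\nabla G$ has divergence $\omega$ away from its singularities. By Liouville's theorem, for any measurable $A$ on which $\varphi_t$ is defined,
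\begin{equation}\label{liouville}
\vol(\varphi_t(A))=e^{\omega t}\vol(A).
\end{equation}

\section{Proof of the main theorem -- upper bound}

If $Z_R>0$ then $X\ge R$, so Theorem~\ref{background}(c) gives the upper bound when $f_d(\gamma)=1$. The upper bound in \eqref{main2} follows from the one in \eqref{main1} by letting $\gamma\downarrow0$. We may thus fix $\gamma>0$ with $f:=f_d(\gamma)>1$; in particular $\gamma<2$. Fix $0<\eps<f-1$ and put
\[
H:=R^{2-\gamma},\qquad n:=\lceil R^{f-\eps}\rceil,\qquad w:=\frac R{8n}.
\]
The two terms in the minimum in \eqref{fd} give, respectively,
\begin{equation}\label{twobounds}
nR^{4-d}\le CH^2R^{-\eps}\qquad\text{and}\qquad w^{2-d}\le CHR^{-\eps}.
\end{equation}
Since $w\le R^{-c}$, we can fix an integer $m$, independent of $R$, such that
\begin{equation}\label{mdef}
\kappa_dR^d(\kappa_dw^d)^{m-1}\le1/R.
\end{equation}
Let $r:=w/(8m)$.

Cut each of the annuli $\{3R/4<|x|<R\}$ and $\{R/4<|x|<R/2\}$ into $2n$ open concentric \df{shells} of width $w$. A \df{sample} is a tuple $\bx=(x_1,\dots,x_n,x_1',\dots,x_n')$ of points lying in $2n$ different shells. It is \df{clear} if the balls of radius $r$ about its points contain no star. Set
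\[
\Psi(\bx):=\sum_{i=1}^n\big(U(x_i')-U(x_i)\big).
\]
The upper bound rests on the following two statements.

\begin{lemma}\label{sample}
Outside an event of probability $e^{-n}$, the inequality $Z_R^0>\exp(-R^\gamma)$ implies that there is a sample $\bx$ with $\Psi(\bx)\ge cnH$, such that the ball of radius $2r$ about each of its points lies in a shell and contains no star.
\end{lemma}

\begin{proposition}\label{moment}
Let $\theta:=H^{-1}\log^2R$. For every fixed sample $\bx$,
\[
\E\big[1\{\bx\text{ is clear}\}\,e^{\theta\Psi(\bx)}\big]\le e^n.
\]
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $J$ be the integral of $e^{\theta\Psi}$ over all clear samples, with respect to Lebesgue measure on $(\R^d)^{2n}$. By Proposition~\ref{moment}, $\E J\le(\kappa_dR^d)^{2n}e^n$.

Suppose that a sample $\bx$ as in Lemma~\ref{sample} exists. Moving each of its points by less than $r$ gives a clear sample. By \eqref{potential}, the mean of $U$ over a starless ball of radius $r$ exceeds the value at the center by a constant that depends only on $r$ and $d$. These constants cancel in $\Psi$. So the mean of $\Psi$ over the product of the $2n$ balls of radius $r$ equals $\Psi(\bx)$, and Jensen's inequality gives $J\ge(\kappa_dr^d)^{2n}e^{cn\log^2R}$. As $R/r\le R^C$, Markov's inequality yields
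\[
\P\big(Z_R^0>\exp(-R^\gamma)\big)\le e^{-n}+(R/r)^{2dn}e^{n-cn\log^2R}\le2e^{-n}.
\]
Since $\eps$ is arbitrarily small, the bound follows from \eqref{palm}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sample}]
Call a shell \emph{crowded} if it contains $m$ stars at mutual distances less than $w$. The expected number of such $m$-tuples is at most the left side of \eqref{mdef}. The $4n$ shells are disjoint, so the probability that at least $n$ of them are crowded is at most $2^{4n}R^{-n}\le e^{-n}$. Assume that fewer than $n$ are crowded and that $Z_R^0>\exp(-R^\gamma)$.

The points of $B_0$ that have not reached the origin by time $t$ are mapped into $B_0$ by $\varphi_t$. By \eqref{liouville} their volume is at most $e^{-\omega t}$. Hence some trajectory $\Gamma$ starts outside $B(0,R)$ and reaches the origin by time $R^\gamma/\omega$. Let $t_1$ and $t_2$ be the first times at which $|\Gamma|=3R/4$ and $|\Gamma|=R/2$. The function $U+G$ increases along $\Gamma$, and by the Cauchy--Schwarz inequality its increase on $[t_1,t_2]$ is
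\[
\int_{t_1}^{t_2}|\dot\Gamma|^2\,dt\ge\frac{(R/4)^2}{t_2-t_1}\ge\frac{\omega H}{16}.
\]
Also $0\le G\le1$ on the shells. So $U(x')-U(x)\ge cH$ whenever $x,x'$ lie in shells, $x$ is visited before $t_1$, and $x'$ is visited after $t_2$.

Consider a shell that is not crowded, and let $p$ be the first point of $\Gamma$ on its middle sphere. The ball $B(p,w/2)=B(p,4mr)$ lies in the shell. Between visiting $p$ and leaving this ball, $\Gamma$ passes through points $p_0,\dots,p_{m-1}$ with $|p_j-p|=4jr$. The balls $B(p_j,2r)$ are disjoint and lie in $B(p,w/2)$, so one of them contains no star. Its center is visited before $t_1$ if the shell is in the outer annulus, and after $t_2$ if it is in the inner one. Take the $x_i$ to be such centers in $n$ outer shells, and the $x_i'$ to be such centers in $n$ inner shells.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{moment}]
Let $G_r(x):=G(x)1\{|x|\ge r\}$ and
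\[
\phi(z):=\sum_{i=1}^n\big(G_r(x_i'-z)-G_r(x_i-z)\big).
\]
If $\bx$ is clear then $\Psi(\bx)=I(\phi)$. Indeed, the truncation affects no star, and it changes the Lebesgue integral by $n$ equal terms of each sign. We claim that
\begin{equation}\label{norms}
\|\phi\|_\infty\le Cw^{2-d}\log R,\qquad\|\phi\|_2^2\le Cn\big(nR^{4-d}+w^{4-d}\big)\log^2R.
\end{equation}
Given this, \eqref{twobounds} and the inequalities $w\le1\le H$ show that $\|\theta\phi\|_\infty\le CR^{-\eps}\log^3R\le1$ and $\|\theta\phi\|_2^2\le CnR^{-\eps}\log^6R\le n$. The proposition then follows from \eqref{laplace}.

For $|z|\ge2R$ we have $|\phi(z)|\le CnR|z|^{1-d}$. This is at most $CR^{3-d}/w\le Cw^{2-d}$, and its square has integral at most $Cn^2R^{4-d}$ over that region.

On $B(0,2R)$ write $\phi=\sum_a\phi_a$. Here $a$ runs over the $O(\log R)$ numbers $r,2r,4r,\dots$ not exceeding $3R$, and $\phi_a$ is defined like $\phi$ with the kernel $G(x)1\{a\le|x|<2a\}$. A ball of radius $2a$ meets at most $Ca/w$ shells, so it contains at most that many points of the sample. Therefore
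\[
\|\phi_a\|_\infty\le Ca^{3-d}/w\le Cw^{2-d},\qquad\|\phi_a\|_1\le Cna^2.
\]
Multiplying these bounds,
\[
\|\phi_a\|_2^2\le\frac{Cna^{5-d}}{w}\le\frac{Cn(R^{5-d}+w^{5-d})}{w}\le Cn\big(nR^{4-d}+w^{4-d}\big).
\]
The triangle inequality gives \eqref{norms}.
\end{proof}

\section{Imitating a harmonic field with stars}

This section is deterministic. Its result is the following.

\begin{proposition}\label{wires}
Let $0<\eps<1$, and let $L$ be large in terms of $d$ and $\eps$. Suppose that $u$ is harmonic in a neighborhood of $\Cyl(3L,3)$ and that $|u|\le1$ on this cylinder. Then there are $N\le CL^{1+d\eps}$ points $z_1,\dots,z_N$, not necessarily distinct, in $\{|s|\le2L,\ 1\le|y|\le2\}$, such that
\[
\CE(x):=\sum_{i=1}^N\nabla G(x-z_i)-\nabla u(x)
\]
satisfies
\begin{equation}\label{negligible}
|\CE_\parallel|\le CL^{2-d+d\eps}\quad\text{and}\quad|\CE_\perp|\le CL^{1-d+d\eps}\qquad\text{on }\Cyl(L,L^{-\eps}).
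\end{equation}
\end{proposition}

We use the high accuracy of Riemann sums for smooth functions. Let $k>j$, and let $\psi$ be a smooth function on $\R^j$ whose derivatives of orders $0,\dots,k$ are $O(|t|^{-j-1})$ at infinity. Then $|\hat\psi(\xi)|\le C|\xi|^{-k}\|\nabla^k\psi\|_1$, so the Poisson summation formula gives
\begin{equation}\label{riemann}
\Big|\sum_{t\in\Z^j}\psi(t)-\int_{\R^j}\psi\Big|\le C(j,k)\,\|\nabla^k\psi\|_1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{wires}]
Let $q:=L^\eps$ and fix an integer $k>d/\eps$. Call a vector field \emph{negligible} if it obeys bounds of the form \eqref{negligible}. There are two sources of negligible fields.
\begin{enumerate}
\item[(i)] A field that is $O(q^{d-k})$ on $\Cyl(L,1/q)$ is negligible, as $q^{-k}\le L^{-d}$.
\item[(ii)] Let $\nu$ be a signed measure on $\{|s|\ge2L,\ |y|\le2\}$ with total variation $O(q^d)$ in each slab $\{j\le s\le j+1\}$. Then its force $\nabla G*\nu$ is negligible. Indeed, the $j$th slab contributes $O(q^d|j|^{1-d})$ to the longitudinal component and $O(q^d|j|^{-d})$ to the transverse one.
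\end{enumerate}
We pass from $\nabla u$ to the force of unit masses in four steps, each with a negligible error. Throughout, $x=(s,y)\in\Cyl(L,1/q)$ and $K(s',y'):=\nabla G(x-(s',y'))$. On $\{1\le|y'|\le2\}$, the derivatives of $K$ of orders $0,\dots,k$ are $O((1+|s'-s|)^{1-d})$. This bound is integrable in $s'$.

\medskip\noindent\textbf{Step 1: A smooth signed density.}
Take a smooth cutoff $\chi(y)$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Take another, $\zeta(s)$, equal to $1$ for $|s|\le2L$ and to $0$ for $|s|\ge2L+1$, with derivatives bounded independently of $L$. Since $\zeta\chi u$ has compact support,
\[
\zeta\chi u=-\omega^{-1}G*\Delta(\zeta\chi u).
\]
Put $\sigma:=-\omega^{-1}\zeta\,\Delta(\chi u)$. As $u$ is harmonic, $\sigma$ is supported in $\{1\le|y|\le2\}$, and by the interior estimates its derivatives of orders $0,\dots,k$ are $O(1)$. The difference $\Delta(\zeta\chi u)-\zeta\Delta(\chi u)$ is $O(1)$ and is supported in $\{2L\le|s|\le2L+1,\ |y|\le2\}$. By (ii), $\nabla u-\nabla G*\sigma$ is negligible.

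\medskip\noindent\textbf{Step 2: Signed wires.}
By a \df{wire} through $p\in\R^{d-1}$ we mean the line $\R\times\{p\}$ equipped with a linear density. Let $S$ be the set of $p\in q^{-1}\Z^{d-1}$ with $1\le|p|\le2$. It has $O(q^{d-1})$ elements. For each $s'$, apply \eqref{riemann} to $t\mapsto(K\sigma)(s',t/q)$, and then integrate in $s'$. This gives
\[
(\nabla G*\sigma)(x)=\sum_{p\in S}\int_\R K(s',p)\,\sigma_p(s')\,ds'+O(q^{-k}),
\]
where $\sigma_p(s'):=q^{1-d}\sigma(s',p)$. By (i), we may replace $\sigma$ by the wires through the points $p\in S$ with densities $\sigma_p$.

\medskip\noindent\textbf{Step 3: Positive wires.}
We now add rings of heavy wires that exert almost no force near the axis. The mean of a continuous vector-valued function on a sphere lies in the convex hull of its range. Apply this to the vector of all monomials of degree at most $k$ on the unit sphere of $\R^{d-1}$. We obtain finitely many unit vectors $\xi_j$ and weights $a_j>0$, depending only on $d$ and $k$, such that $\sum_ja_jP(\xi_j)$ is the spherical mean of $P$ for every polynomial $P$ of degree at most $k$.

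A wire of density $1$ through a unit vector $\xi$ exerts at $(s,y)$ a purely transverse force, equal to a constant times
\[
\frac{\xi-y}{|\xi-y|^{d-1}}=(\xi-y)\big(1-2\xi\cdot y+|y|^2\big)^{-(d-1)/2}.
\]
For $|y|<1$ its spherical mean in $\xi$ vanishes, by Newton's theorem in $\R^{d-1}$. Its Taylor coefficients in $y$ of order less than $k$ are polynomials in $\xi$ of degree at most $k$. Hence the wires through the $\xi_j$ with constant densities $qa_j$ exert a total force $O(q|y|^k)=O(q^{1-k})$ at $x$.

For each $p\in S$, add a copy of this ring of wires, rotated and dilated so that $\xi_1$ goes to $p$, and merge $\sigma_p$ with the new wire through $p$. The added force is $O(q^{d-k})$, which is negligible. We now have $O(q^{d-1})$ wires in $\{1\le|y|\le2\}$. Each has a smooth density $\lambda$ with $cq\le\lambda\le Cq$, whose derivatives of orders $1,\dots,k$ are $O(1)$.

\medskip\noindent\textbf{Step 4: Unit masses.}
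Consider one of these wires, through $p$ and with density $\lambda$. Let $\Lambda(s'):=\int_0^{s'}\lambda$, and put a unit mass at $(\Lambda^{-1}(t),p)$ for every $t\in\Z$. With $\psi(t):=K(\Lambda^{-1}(t),p)$, the masses exert the force $\sum_{t\in\Z}\psi(t)$ at $x$, while the wire exerts $\int\psi$. Since $d/dt=\lambda^{-1}d/ds'$,
\[
\|\psi^{(k)}\|_1=\int_\R\Big|\Big(\frac1\lambda\frac d{ds'}\Big)^kK(s',p)\Big|\,\lambda\,ds'\le Cq^{1-k}.
\]
By \eqref{riemann}, replacing every wire by its masses changes the force by $O(q^{d-k})$. There are $O(q^d)$ masses in each unit slab, so by (ii) we may delete those with $|s|>2L$. The remaining $O(Lq^d)$ masses are the points $z_i$.
\end{proof}

\section{Proof of the main theorem -- lower bound}

In this section we prove:

\begin{theorem}\label{lower}
If $\gamma\ge0$ and $f_d(\gamma)>1$, then
\[
\P\big(Z_R^0>R^{-10}\exp(-CR^\gamma)\big)\ge\exp\big(-R^{f_d(\gamma)+o(1)}\big).
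\]
\end{theorem}

By \eqref{palm}, the case $\gamma=0$ gives the lower bound in \eqref{main2}. For \eqref{main1}, let $\gamma>0$ and $\eps>0$. There is a $\gamma'\in[0,\gamma)$ with $1<f_d(\gamma')<f_d(\gamma)+\eps$, and $R^{-10}\exp(-CR^{\gamma'})>\exp(-R^\gamma)$ for large $R$. So Theorem~\ref{lower} completes the proof of Theorem~\ref{main}.

We begin with a condition on the force that produces a tentacle. It is a variant of the cylinder criterion of \cite[Section 9]{CPPR09}, which is implicit in \cite{NSV07}.

\begin{proposition}\label{pencil}
There is a $c_0=c_0(d)>0$ such that the following holds for large $R$. Let $v>0$ and $\rho\ge R^{-5/d}$. Suppose that $\Cyl(2R,\rho)$ contains no point of $\CZ$, and that throughout this cylinder
\[
|F|\le R,\qquad F_\parallel\le-v,\qquad|F_\perp-\beta y|\le\tfrac12\beta|y|+c_0\rho\min(1,v).
\]
Then $Z_R^0>R^{-10}\exp(-2\omega R/v)$.
\end{proposition}

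\begin{proof}
Fix $s_0\ge1$ with $s_0^{-d}\le\beta/4$, and $c_0<\min(1/s_0,\beta/4)$. Consider the pencil-shaped region
\[
\Pi:=\{(s,y):0<s<2R,\ |y|<\rho\min(1,s/s_0)\}.
\]
In its closure, away from the origin, the backward flow $\dot x=x|x|^{-d}-F(x)$ satisfies
\[
\dot s\ge s|x|^{-d}+v,\qquad\frac{d|y|}{dt}\le|y|\big(|x|^{-d}-\tfrac12\beta\big)+c_0\rho\min(1,v),
\]
the second inequality for $y\ne0$. On the conical part of the boundary, where $|y|=\rho s/s_0$, the terms with $|x|^{-d}$ cancel and
\[
\frac d{dt}\Big(|y|-\frac{\rho s}{s_0}\Big)\le c_0\rho v-\frac{\rho v}{s_0}<0.
\]
On the cylindrical part, where $|y|=\rho$ and $s\ge s_0$, we have $d|y|/dt\le\rho(c_0-\beta/4)<0$. So a backward trajectory from $\Pi$ stays in $\Pi$ until $s=2R$, which happens by time $T:=2R/v$. While $R<s<2R$ its speed is at most $2R$, so it spends time at least $1/2$ there.

Let $b:=R^{-5/d}$. In $B(0,b)$ the forward flow has $d|x|/dt\le-b^{1-d}+R\le-1$, so $B(0,b)\subseteq B_0$. The tip $A:=\{0<s<b/2,\ |y|<bs/s_0\}$ lies in $\Pi\cap B(0,b)$, and $\vol(A)=cb^{2d-1}=cR^{-10+5/d}$. Backward trajectories from $A$ lie in $B_0$. By Fubini's theorem and \eqref{liouville},
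\[
\tfrac12\vol(A)\le\int_0^T\vol\{x\in A:\varphi_{-t}(x)\in B_0\setminus B(0,R)\}\,dt\le Z_R^0\int_0^Te^{\omega t}\,dt.
\]
Thus $Z_R^0\ge cR^{-10+5/d}e^{-\omega T}$, which implies the claim.
\end{proof}

Now fix $\gamma\ge0$ with $f:=f_d(\gamma)>1$, so that $\gamma<2$, and fix $0<\eps\le1/(4d)$. Put
\[
v:=\kappa_d13^{-d}R^{1-\gamma},\quad\ell:=\log^3R,\quad V:=\Cyl(7R,2\ell),\quad V':=\Cyl(6R,\ell).
\]
Let $D:=B(-10Re_1,R)$, which is disjoint from $V$. We choose a number $\eta$ and a field $\Phi$ according to which term attains the minimum in \eqref{fd}.

\medskip\noindent\textbf{Attracting galaxy.} If $f=d-2\gamma$, let $\eta:=R^{-\gamma}$. Let $\Phi$ be the force of an extra density $\eta$ on $D$. By Newton's theorem, $\Phi(x)=\eta\kappa_dR^d\,\nabla G(x+10Re_1)$ in $V$.

\medskip\noindent\textbf{Wormhole.} Otherwise $d\ge4$ and $f=1+\frac{2-\gamma}{d-2}$. Let $\eta:=0$ and $\Phi:=-2ve_1$.

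\medskip
On $\Cyl(2R,\ell)$ we have $8R\le|x+10Re_1|\le13R$. Using $\kappa_d\le2^d$ and $\kappa_d\le\beta$, we find that in both cases, on this cylinder,
\[
|\Phi|\le R/2,\qquad\Phi_\parallel\le-2v,\qquad|\Phi_\perp|\le\tfrac12\beta|y|.
\]
By Proposition~\ref{pencil}, Theorem~\ref{lower} will follow if we show that the following event has probability at least $\exp(-R^{f+3d\eps})$. For a certain $\rho\in[R^{-5/d},\ell]$, the cylinder $\Cyl(2R,\rho)$ contains no star, and in it
\begin{equation}\label{goal}
F=(0,\beta y)+\Phi+\CE,\qquad|\CE_\parallel|=o(v),\qquad|\CE_\perp|=o(\rho\min(1,v)),
\end{equation}
where the $o(\cdot)$ terms are deterministic. We first expose the stars outside $V$, and then place the stars inside it.

\subsection{The stars outside the tube}

Let $\mu$ be the measure on $V^c$ with density $1+\eta1_D$, and let $V_\infty:=\{|y|\le2\ell\}$. For $x$ in the interior of $V$, define
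\begin{align*}
h(x):={}&\int_{V^c}\big(G(x-z)-G(z)\big)\,(d\CZ-d\mu)(z)\\
&+\int_{V_\infty\setminus V}\big(G(x-z)-G(z)\big)\,dz,
\end{align*}
where the first integral is a limit over balls, as for $U$. The function $h$ is harmonic and depends only on $\CZ\setminus V$. By symmetry and Gauss's law, unit density on $V_\infty$ exerts the force $-(0,\beta y)$ inside $V_\infty$. So \eqref{potential} becomes
\begin{equation}\label{decomp}
F(x)=(0,\beta y)+\eta\int_D\nabla G(x-z)\,dz+\nabla h(x)+\sum_{z\in\CZ\cap V}\nabla G(x-z).
\end{equation}
Call the configuration $\CZ\setminus V$ \df{good} if
\[
\sup_{V'}|\nabla h|\le\log^2R\quad(d=3),\qquad\qquad\sup_{V'}|h|\le\log^2R\quad(d\ge4).
\]

\begin{lemma}\label{good}
$\P(\CZ\setminus V\text{ is good})\ge\frac14\exp(-\eta^2\kappa_dR^d)$.
\end{lemma}

\begin{proof}
Let $\Q$ be the law under which $\CZ\setminus V$ is a Poisson process of intensity $\mu$. Let $h_*$ be a first partial derivative of $h$ if $d=3$, and let $h_*=h$ if $d\ge4$. Take $x$ within distance $1$ of $V'$.

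The second integral in the definition of $h$ is $O(\ell^{d-1}R^{3-d})$, and its gradient is $O(\ell^{d-1}R^{2-d})$. So it contributes $o(1)$ to $h_*(x)$. The first integral contributes $I_\mu(\phi)$, where $|\phi|\le1$ and $\int\phi^2\,d\mu\le C\log R$. Indeed, for $d=3$ we have $|\phi(z)|\le|x-z|^{-2}$ on $V^c$. For $d\ge4$ we use $|\phi(z)|\le|x-z|^{-2}+|z|^{-2}$ if $d=4$ and $|\phi(z)|\le G(x-z)+G(z)$ if $d\ge5$, for $z\in V^c$ with $|z|\le20R$, and we use $|\phi(z)|\le CR|z|^{1-d}$ for $|z|>20R$.

By \eqref{laplace} applied to $\pm\phi$, we get $\E_\Q e^{|h_*(x)|}\le R^C$. The function $e^{|h_*|}$ is subharmonic, so its supremum on $V'$ is at most $\kappa_d^{-1}$ times its integral over the $1$-neighborhood of $V'$. Hence $\E_\Q\sup_{V'}e^{|h_*|}\le R^C$, and Markov's inequality gives $\Q(\text{good})\ge1/2$.

Finally, $d\Q/d\P=(1+\eta)^{\#(\CZ\cap D)}e^{-\eta\vol(D)}$ has second moment $e^{\eta^2\vol(D)}$ under $\P$. By the Cauchy--Schwarz inequality, $\Q(\text{good})^2\le\P(\text{good})\,e^{\eta^2\vol(D)}$.
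\end{proof}

In both cases $\eta^2R^d\le R^f$. It therefore remains to show that, given a good configuration outside $V$, the event \eqref{goal} has conditional probability at least $\exp(-R^{f+2d\eps+o(1)})$.

\subsection{The stars inside the tube}

Fix a good configuration outside $V$. Conditionally on it, $\CZ\cap V$ is still a Poisson process of unit intensity, and $\vol(V)=R^{1+o(1)}$.

\paragraph{Dimension 3.}
Here we are in the galaxy case and $\gamma<1$. Require that $V$ contain no star, which has probability $e^{-\vol(V)}$. By \eqref{decomp}, the event \eqref{goal} holds with $\rho=\ell$ and $\CE=\nabla h$, since $|\nabla h|\le\log^2R$ and $v\ge R^c$.

\paragraph{Dimensions 4 and higher.}
Put
\[
\begin{array}{lll}
u:=-h,&M:=\log^2R&\text{in the galaxy case},\\[2pt]
u:=-h-2vs,&M:=R^{2-\gamma}&\text{in the wormhole case}.
\end{array}
\]
In both cases $u$ is harmonic, $|u|\le M$ on $V'$, and $1\le M\le R^{2-\gamma}$. By \eqref{decomp}, the field $\CE$ in \eqref{goal} is the force of the stars in $V$ minus $\nabla u$. Let
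\[
W:=M^{-1/(d-2)},\qquad L:=2R/W,\qquad\rho:=WL^{-\eps}.
\]
Since $d\ge4$ and $\eps\le1/(4d)$, we have
\[
R^{-4/d}\le W\le1,\qquad 2R\le L\le2R^2,\qquad L^{d\eps}\le CR^{1/2},\qquad\rho\ge R^{-5/d}.
\]
Apply Proposition~\ref{wires} to the function $x\mapsto u(Wx)/M$, and let $z_1,\dots,z_N$ be the resulting points. Their number satisfies
\[
N\le CR^{1+2d\eps}M^{1/(d-2)}\le CR^{f+2d\eps},\qquad\text{and also}\qquad N\le CR^{5/2}.
\]
The points $Wz_i$ lie in $\{|s|\le4R,\ W\le|y|\le2W\}$. We have $\nabla G(Wx)=W^{1-d}\nabla G(x)$ and $W^{2-d}=M$. So on $\Cyl(2R,\rho)$ the force of unit masses at the points $Wz_i$ equals $\nabla u$, up to $W^{1-d}$ times the errors in \eqref{negligible}. The longitudinal error is at most
\[
CW^{-1}R^{2-d}L^{d\eps}\le CMR^{-3/2}\le CR^{1/2-\gamma}=o(v).
\]
The transverse error is at most $CR^{1-d}L^{d\eps}\le CR^{-5/2}$. This is $o(\rho\min(1,v))$, because $\rho\ge R^{-5/4}$ and $v\ge cR^{-1}$.

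Now require that $V$ contain exactly $N$ stars, which can be numbered so that the $i$th is within $\tau:=R^{-10}$ of $Wz_i$. These stars are at distance at least $W/2$ from $\Cyl(2R,\rho)$. Their force there differs from that of the points $Wz_i$ by at most $CN\tau W^{-d}\le CR^{-7/2}$. So \eqref{goal} holds. The probability of the requirement is at least
\[
e^{-\vol(V)}\frac{(\kappa_d\tau^d)^N}{N!}\ge\exp\big(-\vol(V)-CN\log R\big)\ge\exp\big(-R^{f+2d\eps+o(1)}\big).
\]
This bound is uniform over good configurations. Together with Lemma~\ref{good} it proves Theorem~\ref{lower}, and hence Theorem~\ref{main}.\qed

\end{document}
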